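\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pe}{\pi_{\exp}}
\newcommand{\icx}{\le_{\mathrm{icx}}}
\newcommand{\ES}{\operatorname{ES}}
\newcommand{\EVaR}{\operatorname{EVaR}}

\begin{document}
\title{The Price of Second Order Stochastic Dominance:\\ Risk vs.\ Expected Value in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textsc{Abstract}:
\begin{quote}
How large a sure gain makes one lottery preferable to another for every risk-averse decision maker? We show that for light-tailed lotteries with any number $d$ of attributes the answer is set by exponential utility. The smallest gain that makes an arbitrary lottery $X$ dominate $Y$ in the second order exceeds the largest gain demanded by an exponential utility function by at most $\sigma(2+\sqrt{2\log(5d)})$, where $\sigma$ bounds the standard deviations of the attributes of $Y$ under exponential tilting. This bound is asymptotically sharp. Among lotteries $Y$ whose losses have an exponential moment, we determine exactly those for which some bound of this kind exists. For power tails of index $\alpha$, a finite gain suffices if and only if the tails are ranked by the homogeneous $\alpha$-concave functions, a multivariate version of the functions introduced by Light and Perlroth. We apply the results to repeated gambles and to precautionary saving.
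\end{quote}

\section{Introduction}

Second order stochastic dominance (SOSD) ranks one lottery above another when all risk-averse decision makers agree on the ranking. It is the usual way to reach conclusions that do not depend on a particular utility function (see M\"uller and Stoyan (2002) and Shaked and Shanthikumar (2007)). Many choices set a higher expected value against a higher risk, and one wants to know which of the two prevails. In this paper we answer this question, up to an explicit error, for lotteries with any number of attributes.

As an illustration, take two lotteries over two goods. Lottery $\tilde Y$ tosses one fair coin and pays $(1,1)$ or $(-1,-1)$. Lottery $\tilde X$ tosses a separate coin for each good, pays $\pm1$ of that good, and adds $0.1$ of both goods. Then $\tilde X$ has the higher expected value, and at any nonnegative prices its market value dominates that of $\tilde Y$. Yet a decision maker with utility $\min\{x_1,x_2\}$ gets $-0.4$ from $\tilde X$ and $0$ from $\tilde Y$. For her, $\tilde X$ is too risky. Her objection disappears if the gamble is repeated often enough, but there are many other concave functions, and the most demanding one may change with the number of rounds. Our results show that after 1,800 rounds no risk-averse decision maker objects.

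Light and Perlroth (2021) approach the trade-off between risk and expected value by shrinking the set of decision makers. Their $\alpha,[a,b]$-concave orders consult only the increasing functions $u$ on $[a,b]$ for which $(u(b)-u)^{1/\alpha}$ is convex. We keep all risk-averse decision makers and measure the trade-off by the \emph{premium} $\pi(X,Y)$, the smallest sure amount of every attribute that must be added to $X$ for it to dominate $Y$. We then ask which decision makers determine the premium. There are three results.

First, under a bound $\sigma$ on the tilted standard deviations of $Y$, the decision makers with utility $-e^{-a\cdot x}$, $a\ge0$, determine it up to $\sigma(2+\sqrt{2\log(5d)})$ (Theorem \ref{thm:main}). Nothing beyond integrability is assumed about $X$, and the attributes may be dependent in any way. An optimization over all increasing concave functions on $\R^d$ is thus replaced by a comparison of two Laplace transforms.

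Second, we find the exact scope of this principle. Exponential utilities determine the premium up to a constant if and only if Chernoff's bound for the one-dimensional portfolios of $Y$ is accurate up to a bounded shift (Theorem \ref{thm:iff}).

Third, when the tails are power laws of index $\alpha$, exponential utilities carry no information, and their role passes to the homogeneous $\alpha$-concave functions. The premium is finite if and only if these functions rank the tails (Theorem \ref{thm:power}).

In one dimension SOSD has a simple integral test. In higher dimensions the general criterion is the existence of a coupling (Strassen, 1965). The extreme convex functions are dense (Johansen, 1974; Bronshtein, 1978), and tests along one-dimensional projections are insufficient (see Gu\'eant (2026) for a recent account). Even within elliptical families, the published necessary conditions and sufficient conditions do not coincide (M\"uller, 2001; Pan, Qiu and Hu, 2016; Yin, 2019).

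The result closest to Theorem \ref{thm:main} is the subgaussian comparison theorem of van Handel (2025), which builds on work of Talagrand and of Liu: a subgaussian vector is dominated in the convex order by a universal multiple of a standard Gaussian vector. Song and Talagrand (2026) give a short proof, and Davis and Power (2026) and Zhang (2026) find the best constants in one dimension. These theorems are dimension-free and do not require monotone utilities, but they dilate the benchmark by a factor larger than one. That is too costly for our question. For a sum of $n$ gambles a dilation changes certainty equivalents by an amount of order $n$, which is also the order of the difference in expected values. Theorem \ref{thm:main} needs no dilation, costs an amount of order $\sqrt n$, and does not require a Gaussian benchmark.

Laplace transforms are also known to govern dominance for long sums and for lotteries with added independent noise (Aubrun and Nechita, 2009; Mu, Pomatto, Strack and Tamuz, 2021, 2024; Fritz, 2024). Those results concern bounded lotteries, and either a single attribute or first order dominance. Our proofs combine several known tools: Cram\'er's change of measure, the method of mixtures (Robbins, 1970), random rounding in the spirit of Maurey's empirical method (Pisier, 1981), and the zonoid regions of Koshevoy and Mosler (1997).

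Section \ref{sec:mot} describes a motivating problem. Section \ref{sec:main} states the three theorems, Section \ref{sec:app} gives applications, and Section \ref{sec:con} concludes. All proofs are in the Appendix.

\subsection{A motivating application: Repeated gambles}\label{sec:mot}

A decision maker must choose between $n$ independent rounds of a gamble $X$ and $n$ independent rounds of a gamble $Y$, and cares about the total. Samuelson (1963) warned that the law of large numbers does not settle this choice in favor of the higher mean. A decision maker with exponential utility ranks the totals exactly as she ranks a single round, so her objection never goes away.

With several attributes there are further objections, such as the one raised by $\min\{x_1,x_2\}$ above, which no portfolio reveals. Are any of them permanent? Section \ref{sec:rep} shows that for bounded gambles, and for many unbounded ones, they are not. All these objections together are worth at most a multiple of $\sqrt{n\log(5d)}$. If every exponential utility prefers $X$ by a fixed margin, then every risk-averse decision maker prefers the total of $X$ after a number of rounds that is only logarithmic in the number of attributes.

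\section{The premium for second order stochastic dominance}\label{sec:main}

A \emph{lottery} is an integrable random vector in $\R^d$. Inequalities between vectors are coordinatewise, and ``increasing'' is meant in the weak sense. We write $\one=(1,\dots,1)$, $|a|=\sum_i|a_i|$, and $\|\cdot\|$ for the Euclidean norm.

\begin{definition}
We write $X\succeq_2Y$ if $\E u(X)\ge\E u(Y)$ for every increasing concave $u:\R^d\to\R$.\footnote{These expectations exist in $[-\infty,\infty)$.} The \emph{premium} is
\[
\pi(X,Y)=\inf\{t\in\R: X+t\one\succeq_2Y\}\in(-\infty,\infty].
\]
\end{definition}

Thus $X$ dominates $Y$ if $\pi(X,Y)<0$, and does not if $\pi(X,Y)>0$. Payment in any other strictly positive bundle is covered by changing the units of the attributes.

Say that $Y$ has \emph{light losses} if $\E e^{-tY_i}<\infty$ for some $t>0$ and all $i$. For such $Y$, the premium demanded by the exponential utilities is
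\[
\pe(X,Y)=\sup\left\{\frac{\log\E e^{-a\cdot X}-\log\E e^{-a\cdot Y}}{|a|}\;:\;a\ge0,\ a\neq0,\ \E e^{-a\cdot Y}<\infty\right\}.
\]
This is the largest gap between the certainty equivalents of $Y$ and $X$ in a $d$-parameter family. Since $-e^{-a\cdot x}$ is increasing and concave, $\pe\le\pi$.

\medskip
\textbf{A formula for the premium.} Our first theorem reverses this inequality.

\begin{definition}
Let $\sigma>0$. A lottery $Y$ is \emph{$\sigma$-regular} if $\E e^{a\cdot Y}<\infty$ for all $a\in\R^d$ and, for every $a\ge0$, each $Y_i$ has variance at most $\sigma^2$ under the probability measure with density proportional to $e^{-a\cdot Y}$.
\end{definition}

A lottery is $\sigma$-regular if each attribute lies in an interval of length $2\sigma$, or if it is normal with variances at most $\sigma^2$. Tilting preserves independence, so a sum of independent $\sigma_k$-regular lotteries is $(\sum_k\sigma_k^2)^{1/2}$-regular. Put
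\[
c_d=2+\sqrt{2\log(5d)}.
\]

\begin{theorem}\label{thm:main}
If $Y$ is $\sigma$-regular, then for every lottery $X$,
\[
\pe(X,Y)\le\pi(X,Y)\le\pe(X,Y)+c_d\,\sigma .
\]
\end{theorem}

The theorem is informative when $\sigma$ is small relative to the range of $Y$, as it is for unbounded lotteries and for sums. It applies to every stochastic order whose class of utility functions contains the exponentials. For $d=1$ these include third and higher order dominance and dominance for decreasing absolute risk aversion. Each of them implies $\pe\le0$, and so implies SOSD after a sure gain of $4\sigma$.

The proof constructs a coupling. Each unusually bad outcome of $X$ is matched with a truncated exponential tilt of $Y$ whose mean is about as bad. The main step is to show that these tilts, taken together, do not use more probability than $Y$ has. The ordinary outcomes of $X$ are matched with what remains.

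The constant cannot be improved asymptotically.

\begin{proposition}\label{prop:sharp}
Let $\xi_{k,i}$ be independent fair signs, let $X=\sum_{k\le n}(\xi_{k,1},\dots,\xi_{k,d})$, and let $Y=\sum_{k\le n}\xi_{k,1}\one$. Then $Y$ is $\sqrt n$-regular, $\pe(X,Y)=0$, and
\[
\liminf_{n\to\infty}\frac{\pi(X,Y)}{\sqrt n}\ge\E\max_{i\le d}G_i,
\]
where the $G_i$ are independent standard normal variables. The right side is positive for $d\ge2$, and its ratio to $c_d$ tends to $1$ as $d\to\infty$.
\end{proposition}

\textbf{When exponential utilities suffice.} Regularity is not necessary for a bound of this type. To state the exact condition, let $\xi$ be an integrable real loss and let $Q$ be its decreasing rearrangement on $(0,1)$. For $p\in(0,1)$, the expected shortfall and the entropic value at risk (Ahmadi-Javid, 2012) are
\[
\ES_p(\xi)=\frac1p\int_0^pQ,\qquad \EVaR_p(\xi)=\inf_{t>0}\frac1t\log\frac{\E e^{t\xi}}{p}.
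\]
The second is Chernoff's upper bound for the first. Define the \emph{Chernoff gap}
\[
\kappa(Y)=\sup\big\{\EVaR_p(-a\cdot Y)-\ES_p(-a\cdot Y):\ a\ge0,\ |a|=1,\ 0<p<1\big\}.
\]
It depends only on the one-dimensional distributions of the portfolios of $Y$.

\begin{theorem}\label{thm:iff}
Let $Y$ have light losses. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $\Gamma<\infty$ such that $\pi(X,Y)\le\pe(X,Y)+\Gamma$ for every lottery $X$.
\item[(ii)] $\kappa(Y)<\infty$.
\end{enumerate}
\end{theorem}

In particular, when $\kappa(Y)<\infty$, some sure gain satisfies all risk-averse decision makers if and only if some sure gain satisfies all exponential ones. The next example shows that the dividing line lies between Poisson and exponential tails.

\begin{example}\label{ex:tails}
Let $d=1$. If $-Y$ is Poisson, then $Y$ is not $\sigma$-regular for any $\sigma$, but $\kappa(Y)<\infty$. If $-Y$ is exponentially distributed, then $\kappa(Y)=\infty$.
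\end{example}

\textbf{Power tails and $\alpha$-concave functions.} Let $S$ be the Euclidean unit sphere with its surface measure, and let $\alpha>1$. We say that $X$ has a \emph{power tail of index $\alpha$} if it has a density $p_X$ and there is a continuous $q_X:S\to(0,\infty)$ such that
\[
p_X(x)=\|x\|^{-\alpha-d}\,q_X(x/\|x\|)+O(\|x\|^{-\alpha-d-1})\qquad\text{as }\|x\|\to\infty .
\]
Nondegenerate multivariate Student distributions with $\alpha$ degrees of freedom are examples.

\begin{definition}
$\mathcal H_\alpha$ is the set of increasing functions $u:\R^d\to(-\infty,0]$ such that $(-u)^{1/\alpha}$ is convex and $u(tx)=t^\alpha u(x)$ for all $t\ge0$.
\end{definition}

These functions satisfy the defining condition of Light and Perlroth (2021) with the satiation point $b=0$, now in $d$ variables.

\begin{theorem}\label{thm:power}
Let $X$ and $Y$ have power tails of index $\alpha>1$. Then $\pi(X,Y)<\infty$ if and only if
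\begin{equation}\label{eq:alpha}
\int_Su\,q_X\ge\int_Su\,q_Y\qquad\text{for every }u\in\mathcal H_\alpha .
\end{equation}
\end{theorem}

Portfolios cannot replace the class $\mathcal H_\alpha$.

\begin{example}\label{ex:student}
Let $X$ and $Y$ be centered bivariate Student vectors with $\alpha>1$ degrees of freedom and unit scales. Let the correlation parameter be $0$ for $X$ and $\varrho\in(0,1)$ for $Y$. Then $a\cdot X\succeq_2a\cdot Y$ for every $a\ge0$, but $\pi(X,Y)=\infty$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Repeated gambles}\label{sec:rep}

Let $X^1,X^2,\dots$ be independent copies of a lottery $X$, and let $Y^1,Y^2,\dots$ be independent copies of a $\sigma$-regular lottery $Y$. Write $S_n^X$ and $S_n^Y$ for the sums of the first $n$ terms.

\begin{proposition}\label{prop:rep}
For every $n$,
\[
n\,\pe(X,Y)\le\pi(S_n^X,S_n^Y)\le n\,\pe(X,Y)+c_d\,\sigma\sqrt n .
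\]
If $\pe(X,Y)>0$, then $S_n^X\succeq_2S_n^Y$ fails for every $n$. If $\pe(X,Y)\le-\delta<0$, then it holds for every $n>(c_d\sigma/\delta)^2$. The last conclusion remains true for dependent lotteries $X^k$ that satisfy
\[
\E[e^{-a\cdot X^k}\mid X^1,\dots,X^{k-1}]\le e^{-\delta|a|}\,\E e^{-a\cdot Y}\qquad\text{for all }a\ge0 .
\]
\end{proposition}

By Proposition \ref{prop:sharp}, the order $\sqrt n$ of the error is optimal for each $d\ge2$. For the lotteries in the introduction, $\delta=0.1$, $\sigma=1$ and $c_2<4.2$, which gives the figure of 1,800 rounds.

\subsection{Precautionary saving when risk and expected income both change}

Consider the two-period problem that motivates Light and Perlroth (2021), with additional risks such as health. An agent with wealth $x>0$ faces a return $R>0$ and chooses savings $s\in[0,x]$ to maximize
\[
u_0(x-s)+\E\,v(Rs+Y_1,Y_2,\dots,Y_d).
\]
The lotteries are bounded, $u_0$ is continuous and strictly concave, and $v$ is continuously differentiable on an open box that contains the closure of the attainable outcomes. Call the agent \emph{prudent} if $\partial_1v$ is decreasing and convex on this box. For $d=1$ and income bounded away from zero, this includes constant relative risk aversion.

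\begin{proposition}\label{prop:save}
Let $X$ and $Y$ be bounded, and let $Y$ be $\sigma$-regular. If $\pe(X,Y)<-c_d\sigma$, then every prudent agent saves weakly less under $X$ than under $Y$. If $\pe(X,Y)>0$, then some prudent agent saves strictly more under $X$.
\end{proposition}

Outside a band of width $c_d\sigma$, therefore, the two Laplace transforms decide whether the permanent income motive prevails over the precautionary motive for all prudent agents.

\section{Concluding Remarks}\label{sec:con}

The expected value needed to compensate all risk-averse decision makers is governed by a small class of them: the exponential utilities when the Chernoff gap is finite, and the homogeneous $\alpha$-concave utilities when the tails are power laws.

Our results do not give an exact test for SOSD. Theorem \ref{thm:main} leaves a band of width $c_d\sigma$ undecided, and Proposition \ref{prop:sharp} shows that exponential tests cannot close it. Proposition \ref{prop:rep} does not decide the boundary case $\pe=0$. We also do not know which class of utility functions governs the premium for tails between the two regimes, such as exponential or lognormal tails.

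\appendix
\section{Appendix: Proofs}

We work with losses. Write $U\icx V$ if $\E f(U)\le\E f(V)$ for all increasing convex $f:\R^d\to\R$. Thus $X\succeq_2Y$ if and only if $-X\icx-Y$.

\subsection{Two lemmas}

In this and the next two subsections, $Y$ has light losses, $V=\E Y-Y$, and $P$ is the law of $V$. For $a\ge0$ and $x\in\R^d$ put
\[
\Lambda(a)=\log\E e^{a\cdot V},\qquad I(x)=\sup_{a\ge0}\{a\cdot x-\Lambda(a)\}.
\]
Both functions are nonnegative. Call a lottery $U$ \emph{admissible} if it is discrete and $\E e^{a\cdot U}\le e^{\Lambda(a)}$ for all $a\ge0$. A \emph{value} of $U$ is a point of positive probability.

\begin{lemma}\label{lem:red}
If $U-\Gamma\one\icx V$ for every admissible $U$, then $\pi(X,Y)\le\pe(X,Y)+\Gamma$ for every lottery $X$.
\end{lemma}

\begin{proof}
We may assume that $\pe=\pe(X,Y)$ is finite. The lottery $U_0=\E Y-X-\pe\one$ satisfies $\E e^{a\cdot U_0}\le e^{\Lambda(a)}$ for all $a\ge0$. Round its coordinates down to multiples of $\varepsilon>0$. The result $U$ is admissible and $U_0\le U+\varepsilon\one$. Hence $U_0-(\Gamma+\varepsilon)\one\icx V$, which says that $X+(\pe+\Gamma+\varepsilon)\one\succeq_2Y$. Let $\varepsilon\downarrow0$.
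\end{proof}

A \emph{density} is a function $g\ge0$ with $\int g\,dP=1$. For a bounded density let $\bar g=\int y\,g(y)\,P(dy)$.

\begin{lemma}\label{lem:coup}
Let $U$ be a discrete lottery, let $T\subseteq\R^d$, and suppose that $\tau=\Pr(U\notin T)>0$. Assume that
\begin{enumerate}
\item[(a)] for each value $x\in T$ of $U$ there is a density $g_x$, bounded by a number $m(x)$, with $\bar g_x\ge x-\Gamma\one$, and $\E[m(U)1_T(U)]\le1$;
\item[(b)] every density $g\le1/\tau$ satisfies $\bar g\ge x-\Gamma\one$ for all $x\notin T$.
\end{enumerate}
Then $U-\Gamma\one\icx V$.
\end{lemma}

\begin{proof}
The function $W=\sum_{x\in T}\Pr(U=x)g_x$ satisfies $0\le W\le1$ and $\int W\,dP=1-\tau$. So $(1-W)/\tau$ is a density bounded by $1/\tau$. Take it as $g_x$ for all values $x\notin T$. Then $\sum_x\Pr(U=x)g_x=1$, and $\bar g_x\ge x-\Gamma\one$ for every value $x$. For increasing convex $f$, Jensen's inequality gives
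\[
f(x-\Gamma\one)\le f(\bar g_x)\le\int fg_x\,dP .
\]
Multiply by $\Pr(U=x)$ and sum. The sum and the integral can be interchanged because $f$ has an affine minorant.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By scaling we take $\sigma=1$. Then $\Lambda$ is smooth, $\nabla\Lambda(0)=0$, and $\partial_{ii}\Lambda\le1$ on the nonnegative orthant. Let $U$ be admissible, and put
\[
q=\frac1{5d},\qquad\eta=\sqrt{2\log(1/q)} .
\]
By Lemma \ref{lem:red}, it is enough to verify Lemma \ref{lem:coup} with $\Gamma=\eta+2=c_d$. We use the following consequence of the Cauchy--Schwarz inequality.

\begin{quote}
$(*)$ If a probability measure is reweighted by a probability density $g\le K$, then the mean of a variable with variance at most $1$ moves by at most $\sqrt{K-1}$.
\end{quote}
Indeed, the variance of $g$ is at most $K-1$.

\medskip
\textbf{Step 1.} We show that $\E e^{I(U-\eta\one)}\le5/4$. Define
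\[
M(x)=\sum_{n\in\{0,1,2,\dots\}^d}q^{|n|}e^{\eta n\cdot x-\Lambda(\eta n)} .
\]
Admissibility gives $\E M(U)\le(1-q)^{-d}\le(1-dq)^{-1}=5/4$.

Fix $a\ge0$. Let $N_1,\dots,N_d$ be independent, where $N_i$ has mean $a_i/\eta$ and takes the values $\lfloor a_i/\eta\rfloor$ and $\lfloor a_i/\eta\rfloor+1$. Then $\operatorname{Var}(\eta N_i)\le\eta a_i$. Replace $a_i$ by $\eta N_i$ one coordinate at a time. Taylor's formula and $\partial_{ii}\Lambda\le1$ give
\[
\E\Lambda(\eta N)\le\Lambda(a)+\eta|a|/2 .
\]
The sum $M(x)$ is at least each of its terms. Since $\log q=-\eta^2/2$ and $\E|N|=|a|/\eta$,
\[
\log M(x)\ge\E\big[|N|\log q+\eta N\cdot x-\Lambda(\eta N)\big]\ge a\cdot x-\Lambda(a)-\eta|a| .
\]
Taking the supremum over $a$ yields $\log M(x)\ge I(x-\eta\one)$, which proves the claim.

\medskip
\textbf{Step 2.} Let $T=\{x:\max_ix_i>\eta\}$ and $m(x)=2e^{I(x-\eta\one)}$. Since $\Lambda(\eta e_i)\le\eta^2/2$, Markov's inequality gives $\Pr(U_i>\eta)\le e^{-\eta^2/2}=q$. Hence $\tau\ge4/5$. By Step 1 and $I\ge0$,
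\[
\E[m(U)1_T(U)]\le2\left(\tfrac54-\tfrac45\right)<1 .
\]
By $(*)$, a density $g\le1/\tau\le5/4$ has $\bar g\ge-\frac12\one$. Every $x\notin T$ satisfies $x\le\eta\one$, so condition (b) holds.

\medskip
\textbf{Step 3.} We construct $g_x$ for a value $x\in T$. By Step 1, $I(x-\eta\one)<\infty$. Put $z=x-(\eta+1)\one$. For $a\ge0$ we have
\[
a\cdot z-\Lambda(a)\le I(x-\eta\one)-|a| ,
\]
so the left side attains its maximum over the orthant at some $a$. The first order conditions are
\[
\nabla\Lambda(a)\ge z,\qquad a\cdot\nabla\Lambda(a)=a\cdot z .
\]
Let $P_a(dy)=e^{a\cdot y-\Lambda(a)}P(dy)$. Under $P_a$ the vector $y$ has mean $\nabla\Lambda(a)$, and its coordinates have variance at most $1$. Thus $a\cdot y$ has mean $a\cdot z$ and standard deviation at most $|a|$. By Cantelli's inequality, the set $A=\{y:a\cdot y\le a\cdot z+|a|\}$ has $P_a(A)\ge1/2$. Define
\[
g_x(y)=\frac{e^{a\cdot y-\Lambda(a)}1_A(y)}{P_a(A)} .
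\]
Then $g_x\le2e^{a\cdot(z+\one)-\Lambda(a)}\le m(x)$. Applying $(*)$ to $P_a$ with $K=2$ gives
\[
\bar g_x\ge\nabla\Lambda(a)-\one\ge x-(\eta+2)\one .
\]
So condition (a) holds, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{thm:iff}}

For $w>0$, let $Z_w=\{\bar g: g\text{ is a density},\ g\le e^w\}$. This set is convex, and it is compact by weak-$*$ compactness. Define
\[
s_a(w)=\max_{z\in Z_w}a\cdot z\quad(a\in\R^d),\qquad r_a(w)=\inf_{t>0}\frac{\Lambda(ta)+w}{t}\quad(a\ge0).
\]
These are $\ES_p(a\cdot V)$ and $\EVaR_p(a\cdot V)$ at $p=e^{-w}$. Adding a constant to a loss changes both by that constant, so $\kappa(Y)$ is the supremum of $r_a(w)-s_a(w)$ over $w>0$ and $a$ in the simplex $\Delta=\{a\ge0:|a|=1\}$.

The function $s_a(w)$ is sublinear in $a$ and increasing in $w$. The function $r_a(w)$ is positively homogeneous in $a$, and increasing and concave in $w$. Moreover $0\le s_a\le r_a$, because $\int t(a\cdot y)g\,dP\le\Lambda(ta)+\int g\log g\,dP$ for every bounded density $g$.

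Choose $t_0>0$ with $\Lambda(t_0e_i)\le1$ for all $i$, and put $\rho=2/t_0$. By convexity, $\Lambda(a)\le1$ when $|a|\le t_0$. Hence
\begin{equation}\label{eq:lin}
r_a(w)\le\rho w|a|\qquad(w\ge1).
\end{equation}

We use two classical results. The first is Theorems 9.7 and 13.5 of Rockafellar (1970): if $\Psi$ is a closed proper convex function on $\R^d$ with $0<\Psi(0)<\infty$ and conjugate $\Psi^*$, then $\sup\{a\cdot x:\Psi^*(x)\le0\}=\inf_{t>0}\Psi(ta)/t$. Take $\Psi=\Lambda+w$ on the orthant and $\Psi=\infty$ elsewhere; it is closed by Fatou's lemma. This gives
\begin{equation}\label{eq:dual}
r_a(w)=\sup\{a\cdot x:I(x)\le w\}.
\end{equation}
Since $\Lambda(a)=\sup_x\{a\cdot x-I(x)\}$ by biconjugation, it follows that
\begin{equation}\label{eq:bic}
\Lambda(ta)\le\sup_{w>0}\{t\,r_a(w)-w\}\qquad(t>0).
\end{equation}

The second is the P\'olya--Knopp inequality (Hardy, Littlewood and P\'olya, 1952, Theorem 335): for integrable $H$ on $(0,1)$,
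\[
\int_0^1\exp\Big(\frac1p\int_0^pH\Big)\,dp\le e\int_0^1e^{H} .
\]
Taking for $H$ the decreasing rearrangement of $ta\cdot V$ and substituting $p=e^{-w}$, we get
\begin{equation}\label{eq:pk}
\int_0^\infty e^{t\,s_a(w)-w}\,dw\le e^{1+\Lambda(ta)} .
\end{equation}

\medskip
\textbf{(i) implies (ii).} Fix $w>0$ and $x$ with $I(x)\le w$. Let $U$ equal $x$ with probability $e^{-w}$ and $0$ otherwise, and let $\Lambda_U(a)=\log\E e^{a\cdot U}$. For $a\ge0$,
\[
\Lambda_U(a)\le\log(1+e^{\Lambda(a)})\le\Lambda(a)+1 .
\]
If $|a|\ge t_0$, the right side is at most $\Lambda(a)+\rho|a|$. If $0<|a|\le t_0$, convexity gives $\Lambda_U(a)\le(|a|/t_0)\Lambda_U(t_0a/|a|)\le\rho|a|$. So $X=\E Y-U$ has $\pe(X,Y)\le\rho$.

By (i), $U-\Gamma'\one\icx V$ for every $\Gamma'>\Gamma+\rho$. Expected shortfall respects this order, since $\ES_p(\xi)=\min_c\{c+\E(\xi-c)_+/p\}$. Therefore, for $a\in\Delta$,
\[
a\cdot x\le\ES_{e^{-w}}(a\cdot U)\le s_a(w)+\Gamma' .
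\]
Taking the supremum over $x$ and using \eqref{eq:dual}, we obtain $\kappa(Y)\le\Gamma+\rho$.

\medskip
\textbf{(ii) implies (i).} By scaling, assume that $r_a\le s_a+|a|$ for all $a\ge0$. Let $U$ be admissible. All constants below depend only on the law of $Y$, and not on $U$.

\medskip
\textbf{Step 1.} We show that there is $w_0\ge2$ such that the right derivative of $r_a$ satisfies
\begin{equation}\label{eq:slope}
r_a'(w)\le\frac4{\log w}\qquad(a\in\Delta,\ w\ge w_0).
\end{equation}
Fix $a\in\Delta$ and write $r=r_a$. Since $r$ is concave and nonnegative, $r'(1)\le r(1)\le\rho$. Let $n\ge3$ be an integer, let $\beta=r'(1+n^3)$, and suppose that $\beta>0$. Divide $[1,1+n^3]$ into $n^2$ intervals of length $n$. On one of them, say $[w_1,w_1+n]$, the slope $r'$ falls by at most $\rho/n^2$.

Put $t=1/r'(w_1)\le1/\beta$ and $\phi(w)=t\,r(w)-w$. The concave function $\phi$ is maximal at $w_1$, and $\phi\ge\phi(w_1)-t\rho/n$ on $[w_1,w_1+n]$. By \eqref{eq:bic}, $\Lambda(ta)\le\phi(w_1)$. Restrict the integral in \eqref{eq:pk} to $[w_1,w_1+n]$ and use $s_a\ge r-1$. This gives
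\[
n\,e^{\phi(w_1)-t\rho/n-t}\le e^{1+\phi(w_1)} .
\]
Hence $\log n-1\le(1+\rho/n)/\beta$, that is,
\[
r'(1+n^3)\le\frac{1+\rho/n}{\log n-1}.
\]
This also holds when $\beta=0$. Taking $n=\lfloor(w-1)^{1/3}\rfloor$ gives $r'(w)\le(3+o(1))/\log w$ uniformly in $a$, which proves \eqref{eq:slope}.

\medskip
\textbf{Step 2.} We show that there is $C$ such that, for all $w\ge1$,
\begin{equation}\label{eq:net}
\Pr\big(a\cdot U>s_a(w)+3\text{ for some }a\in\Delta\big)\le(Cw^2)^de^{-w} .
\end{equation}
Let $\mu=\max_i\E|V_i|$, $h=1/(1+2\rho w)$ and $\varepsilon=e^{-w}/(1+d\mu)$. Let $\mathcal N$ consist of $0$ and the numbers $\varepsilon(1+h)^j\le2$, $j=0,1,\dots$. It has at most $Cw^2$ elements.

For $b\ge0$, admissibility and Markov's inequality give $\Pr(b\cdot U>r_b(w))\le e^{-w}$. It is therefore enough to show that if $b\cdot x\le r_b(w)$ for all $b\in\mathcal N^d$, then $a\cdot x\le s_a(w)+3$ for all $a\in\Delta$.

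Given $a\in\Delta$, round each $a_i$ at random to one of its two neighbors in $\mathcal N$, preserving the mean, and call the result $A$. Then $|A_i-a_i|\le ha_i$ if $a_i\ge\varepsilon$, and $|A_i-a_i|\le\varepsilon$ otherwise. So we can write
\[
A=(1-h)a+hb+c,\qquad 0\le b\le2a,\quad|c|\le d\varepsilon .
\]
By \eqref{eq:lin}, $h\,s_b(w)\le2h\rho w\le1$. Also $s_c(w)\le e^w\mu|c|\le1$. Sublinearity and $s_a\ge0$ give $s_A(w)\le s_a(w)+2$. Averaging over the rounding,
\[
a\cdot x=\E[A\cdot x]\le\E\,r_A(w)\le\E\big[s_A(w)+|A|\big]\le s_a(w)+3 .
\]

\medskip
\textbf{Step 3.} Let $\gamma=8d+12$. For integers $k\ge w_0$ define the increasing sequence of sets
\[
D_k=\{x:a\cdot x\le s_a(k)+\gamma\text{ for all }a\in\Delta\}.
\]
Put $w=k+(2d+2)\log k$. By concavity and \eqref{eq:slope}, for $a\in\Delta$,
\[
s_a(w)\le r_a(w)\le r_a(k)+8d+8\le s_a(k)+\gamma-3 .
\]
So \eqref{eq:net} yields, for a constant $C_1$,
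\[
\Pr(U\notin D_k)\le(Cw^2)^de^{-k}k^{-2d-2}\le C_1e^{-k}k^{-2} .
\]
In particular, every value of $U$ lies in some $D_k$. Choose an integer $k_0\ge w_0$ with $eC_1\sum_{k\ge k_0}k^{-2}\le1/2$, and let $T$ be the complement of $D_{k_0}$.

Let $x\in D_{k+1}\setminus D_k$ with $k\ge k_0$. The set $Z_{k+1}-\R^d_+$ is closed and convex. Its support function is $s_a(k+1)$ for $a\ge0$ and is infinite elsewhere, so the set contains $x-\gamma\one$. Thus there is a density $g_x\le m(x):=e^{k+1}$ with $\bar g_x\ge x-\gamma\one$. Moreover,
\[
\E[m(U)1_T(U)]\le\sum_{k\ge k_0}e^{k+1}\Pr(U\notin D_k)\le\tfrac12 .
\]
Since $m\ge1$, we also have $\tau\ge1/2$. A density $g\le2$ has $\bar g\ge-2\mu\one$, and by \eqref{eq:lin} every $x\notin T$ satisfies $x\le(\rho k_0+\gamma)\one$. So Lemma \ref{lem:coup} applies with $\Gamma=\rho k_0+\gamma+2\mu$, and Lemma \ref{lem:red} gives (i). \qed

\subsection{Proof of Theorem \ref{thm:power}}

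Now let $U=-X$ and $V=-Y$, with densities $p_U$ and $p_V$. Put $Q_U(x)=\|x\|^{-\alpha-d}q_X(-x/\|x\|)$, and define $Q_V$ in the same way from $q_Y$. The members of $\mathcal H_\alpha$ are the functions $u(x)=-h(-x)^\alpha$ with $h$ nonnegative, increasing and sublinear. Let $\Phi$ be the set of nonnegative, increasing, convex, Lipschitz functions on $\R^d$ that vanish near $0$.

\medskip
\textbf{Step 1.} We show that \eqref{eq:alpha} is equivalent to
\begin{equation}\label{eq:tail}
\int\phi\,Q_U\le\int\phi\,Q_V\qquad\text{for all }\phi\in\Phi .
\end{equation}
For $\phi\in\Phi$ let $\tilde\phi(x)=\int_0^\infty\phi(rx)r^{-\alpha-1}dr$. In polar coordinates, $\int\phi\,Q_U=\int_S\tilde\phi\,Q_U$, and likewise for $V$. The function $\tilde\phi$ is finite, nonnegative, increasing, convex, and homogeneous of degree $\alpha$. Its root $\tilde\phi^{1/\alpha}$ is the gauge of the convex set $\{\tilde\phi\le1\}$, and so is sublinear. Hence \eqref{eq:alpha} implies \eqref{eq:tail}. Conversely, for $h$ as above, $\phi=(h-1)_+$ belongs to $\Phi$ and has $\tilde\phi=h^\alpha/(\alpha(\alpha-1))$.

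\medskip
\textbf{Step 2.} Suppose that $\pi(X,Y)<\infty$, so that $U\icx V+t\one$ for some $t$. For $\phi\in\Phi$ and $R>0$, testing with $R^\alpha\phi(\cdot/R)$ gives
\[
\int\phi(x)R^{\alpha+d}p_U(Rx)\,dx\le\int\phi(x)R^{\alpha+d}p_V(Rx-t\one)\,dx .
\]
For large $R$, both integrands are bounded by a constant times $\phi(x)\|x\|^{-\alpha-d}$, which is integrable. Letting $R\to\infty$ yields \eqref{eq:tail}.

\medskip
\textbf{Step 3.} Suppose that \eqref{eq:tail} holds. We find $t$ with $\E f(U)\le\E f(V+t\one)$ for all increasing convex $f$. Such an $f$ is an increasing limit of maxima of finitely many increasing affine functions, and these are uniform limits of their mollifications. So we may assume that $f$ is smooth and Lipschitz, and also that $f(0)=0$. Below, $C$ denotes constants that do not depend on $f$.

Fix $R$ so large that, for $\|x\|\ge R$,
\[
p_V(x)\ge C^{-1}\|x\|^{-\alpha-d},\qquad|p_U(x)-Q_U(x)|+|p_V(x)-Q_V(x)|\le C\,p_V(x)/\|x\| .
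\]
Let $D=\E\|\nabla f(V)\|$ and $L=\max_{\|x\|\le R}\|\nabla f(x)\|$.

We claim that $L\le CD$. Suppose that $L>0$ is attained at $x$, and let $\omega=\nabla f(x)/L$. If $\|y-4R\omega\|\le R$, then monotonicity of the gradient gives
\[
\nabla f(y)\cdot(y-x)\ge\nabla f(x)\cdot(y-x)\ge2RL .
\]
Since $\|y-x\|\le6R$, we get $\|\nabla f(y)\|\ge L/3$. This ball of points $y$ lies in the shell $3R\le\|y\|\le5R$, where $p_V$ is bounded below, and the claim follows.

The function $\phi=(f-RL)_+$ belongs to $\Phi$ and vanishes for $\|x\|\le R$. By convexity,
\[
-L\|x\|\le f(x)-\phi(x)\le RL,\qquad\phi(x)\le\|x\|\,\|\nabla f(x)\| .
\]
Using these bounds and then \eqref{eq:tail},
\begin{align*}
\E f(U)-\E f(V)&\le L(R+\E\|V\|)+\int\phi\,(p_U-p_V)\\
&\le CD+\int\phi\,(Q_U-Q_V)+C\int\|\nabla f\|\,p_V\ \le\ CD .
\end{align*}
On the other hand, $\nabla f\ge0$, so for $t\ge0$,
\[
\E f(V+t\one)\ge\E f(V)+t\,\E|\nabla f(V)|\ge\E f(V)+tD .
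\]
Taking $t=C$ completes the proof. \qed

\subsection{Proofs of the remaining results in Section \ref{sec:main}}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
The lottery $Y$ is a sum of $n$ independent $1$-regular lotteries. For $a\ge0$,
\[
\E e^{-a\cdot X}=\prod_i(\cosh a_i)^n\le(\cosh|a|)^n=\E e^{-a\cdot Y},
\]
with equality at $a=e_1$. So $\pe(X,Y)=0$. Testing with $u(x)=\min_ix_i$ and using symmetry gives $\pi(X,Y)\ge\E\max_iX_i$. By the central limit theorem and boundedness in $L^2$, we have $\E\max_iX_i/\sqrt n\to\E\max_iG_i$. Finally, $\E\max_{i\le d}G_i\sim\sqrt{2\log d}$.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:tails}]
Let $N=-Y$ be Poisson with mean $\lambda$. Its tilted variance $\lambda e^a$ is unbounded. The number $r=\EVaR_p(N)>\lambda$ solves $J(r)=\log(1/p)$, where $J(r)=r\log(r/\lambda)-r+\lambda$. Let $k=\lfloor r\rfloor$. For small $p$, the bound $k!\le e\sqrt k\,(k/e)^k$ gives
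\[
\Pr(N=k-1)=\frac k\lambda\Pr(N=k)\ge\frac{\sqrt k}{e\lambda}\,e^{-J(k)}\ge p .
\]
So $\ES_p(N)\ge k-1\ge r-2$. For $p$ bounded away from $0$ both quantities are bounded.

If $N=-Y$ is exponential, we may take its mean to be $1$. Then $\ES_p(N)=1+\log(1/p)$, while $r=\EVaR_p(N)>1$ solves $r-1-\log r=\log(1/p)$. The gap is $\log r$, which is unbounded.
\end{proof}

\begin{proof}[Proof of Example \ref{ex:student}]
For $a\ge0$, the variable $a\cdot Y$ is distributed as a multiple $c\ge1$ of the centered variable $a\cdot X$. This gives the first claim.

For a Student vector with scale matrix $\Sigma$, the function $q(\omega)$ is a multiple of $(\det\Sigma)^{-1/2}(\omega^\top\Sigma^{-1}\omega)^{-(\alpha+2)/2}$. In polar coordinates, $\int_Su\,q$ is therefore a multiple of $\E u(G)$ with $G\sim N(0,\Sigma)$, for every $u\in\mathcal H_\alpha$. Both multiples are positive and independent of $\Sigma$. Take $u(x)=-\max\{-x_1,-x_2,0\}^\alpha$. The probability $\Pr(G_1\le t,G_2\le t)$ is strictly increasing in the correlation, because its derivative is the density of $G$ at $(t,t)$. Hence $\int_Su\,q_Y>\int_Su\,q_X$, and Theorem \ref{thm:power} gives $\pi(X,Y)=\infty$.
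\end{proof}

\subsection{Proofs of the results in Section \ref{sec:app}}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
The sum $S_n^Y$ is $\sigma\sqrt n$-regular, and $\pe(S_n^X,S_n^Y)=n\,\pe(X,Y)$ by independence. In the dependent case, iterated conditioning gives $\pe(S_n^X,S_n^Y)\le-n\delta$. All the claims now follow from Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:save}]
Suppose that $\pe(X,Y)<-c_d\sigma$. Then $X\succeq_2Y$ by Theorem \ref{thm:main}. Fix a prudent agent and $s\in[0,x]$, and let $\psi(y)=\partial_1v(Rs+y_1,y_2,\dots,y_d)$. On a compact box containing both supports, $\psi$ agrees with the supremum of its supporting affine functions at points of the box. This supremum is a finite decreasing convex function on $\R^d$. Hence $\E\psi(Y)\ge\E\psi(X)$.

So the objective under $Y$ minus the objective under $X$ is increasing in $s$. Both objectives are strictly concave, and it follows that the maximizer under $Y$ is at least the maximizer under $X$.

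Now suppose that $\pe(X,Y)>0$. Then $\E e^{-a\cdot X}>\E e^{-a\cdot Y}$ for some $a\ge0$, and by continuity we may take $a_1>0$. Let $u_0(c)=-e^{-c}$ and $v(y)=-Ke^{-a\cdot y}$, with $K>0$ chosen so that the first order condition under $Y$ holds at $s=x/2$. This agent is prudent. Under $X$ the derivative of her objective at $x/2$ is strictly positive, so she saves strictly more.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ahmadi-Javid, A. (2012). Entropic value-at-risk: A new coherent risk measure. \emph{J. Optim. Theory Appl.} 155.

Aubrun, G. and I. Nechita (2009). Stochastic domination for iterated convolutions and catalytic majorization. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45.

Bronshtein, E. M. (1978). Extremal convex functions. \emph{Siberian Math. J.} 19.

Davis, D. and S. Power (2026). The sharp one-dimensional convex sub-Gaussian comparison constant. arXiv:2604.03170.

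Fritz, T. (2024). The asymptotic comparison of random walks on topological abelian groups. arXiv:2004.13655.

Gu\'eant, O. (2026). Convex order beyond dimension one: Projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404.

Hardy, G. H., J. E. Littlewood and G. P\'olya (1952). \emph{Inequalities}, 2nd ed. Cambridge University Press.

Johansen, S. (1974). The extremal convex functions. \emph{Math. Scand.} 34.

Koshevoy, G. and K. Mosler (1997). Zonoid trimming for multivariate distributions. \emph{Ann. Statist.} 25.

Light, B. and A. Perlroth (2021). The family of alpha,[a,b] stochastic orders: Risk vs.\ expected value. \emph{J. Math. Econom.} 96. arXiv:1908.06398.

Mu, X., L. Pomatto, P. Strack and O. Tamuz (2021). From Blackwell dominance in large samples to R\'enyi divergences and back again. \emph{Econometrica} 89.

Mu, X., L. Pomatto, P. Strack and O. Tamuz (2024). Monotone additive statistics. \emph{Econometrica} 92.

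M\"uller, A. (2001). Stochastic ordering of multivariate normal distributions. \emph{Ann. Inst. Statist. Math.} 53.

M\"uller, A. and D. Stoyan (2002). \emph{Comparison Methods for Stochastic Models and Risks}. Wiley.

Pan, X., G. Qiu and T. Hu (2016). Stochastic orderings for elliptical random vectors. \emph{J. Multivariate Anal.} 148.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.

Robbins, H. (1970). Statistical methods related to the law of the iterated logarithm. \emph{Ann. Math. Statist.} 41.

Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

Samuelson, P. A. (1963). Risk and uncertainty: A fallacy of large numbers. \emph{Scientia} 98.

Shaked, M. and J. G. Shanthikumar (2007). \emph{Stochastic Orders}. Springer.

Song, A. and M. Talagrand (2026). A very short proof of the subgaussian convex-order comparison theorem. arXiv:2610.07876.

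Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36.

van Handel, R. (2025). On the subgaussian comparison theorem. arXiv:2512.18588.

Yin, C. (2019). Stochastic orderings of multivariate elliptical distributions. arXiv:1910.07158.

Zhang, Y. (2026). Sharp one-dimensional sub-Gaussian comparison in convex order. arXiv:2604.26819.

\endgroup
\end{document}
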